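\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Log}{Log}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\title{Realization of surfaces as leaves of holomorphic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
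We construct a nonsingular holomorphic foliation by curves on a complex projective manifold such that every open orientable surface is diffeomorphic to one of its leaves, and that leaf has no holonomy. A single polynomial vector field on $\C^{24}$ has the same property.
\end{abstract}

\maketitle

\section{Introduction}

In 1975, Sondow \cite{Sondow} asked which manifolds are diffeomorphic to leaves of foliations of compact manifolds. For smooth foliations of codimension one, the answer depends on the dimension. Ghys \cite{Ghys85} and Inaba \emph{et al.} \cite{INTT} found open manifolds of dimension at least three that are not leaves, while Cantwell and Conlon \cite{CC} proved that no open surface is excluded. Later work has added dynamical requirements: Alvarez, Brum, Mart\'inez and Potrie \cite{ABMP} obtained all open orientable surfaces in one minimal lamination, and Gusm\~ao and Meni\~no Cot\'on \cite{GM} obtained each of them in a minimal foliation. Most of these surfaces can only occur as atypical leaves, since Ghys \cite{Ghys95} showed that almost every non-compact leaf, with respect to a harmonic measure, has one of six topological types.

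The question has a holomorphic counterpart: Which surfaces are leaves of holomorphic foliations by curves on compact complex manifolds, or of polynomial differential equations in complex time? The smooth methods do not apply here. Analytic continuation prevents local modifications of a foliation, and suspensions are too rigid. Indeed, let a countable group act holomorphically on a compact complex manifold. The fixed set of a point stabilizer is already the fixed set of finitely many of its elements, and the stabilizer consists of the elements that fix this set pointwise. Thus a holomorphic suspension has only countably many types of leaves, whereas there is a continuum of open surfaces.

The known results in this setting concern generic foliations or particular families. A conjecture attributed to Anosov predicts that all but countably many leaves of a generic polynomial foliation of the plane are discs. Sibony and Wold \cite{SW} gave criteria in this direction, and Firsova \cite{Firsova} proved the analogous statement for generic analytic foliations of Stein manifolds. Goncharuk and Kudryashov \cite{GK} produced polynomial foliations with leaves of large or infinite genus, and Rodr\'iguez-Guzm\'an \cite{RG} determined the leaves of generic logarithmic foliations. Alarc\'on and L\'opez \cite{AL} realized every open orientable surface as a closed complex curve in $\C^2$, but the equation of that curve is in general transcendental and depends on the surface.

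We solve the holomorphic realization problem for surfaces, using the same foliation for all of them.

\begin{thm}\label{t: projective}
There is a nonsingular holomorphic foliation by curves $\FF$ on a complex projective manifold such that every connected open orientable surface is diffeomorphic to a leaf of $\FF$ without holonomy.
\end{thm}

Leaves of holomorphic foliations are orientable, and closed orientable surfaces are leaves of product foliations. So orientability is the only obstruction. For instance, the leaves of $\FF$ realize the complement in the sphere of every nonempty closed subset of a Cantor set, with any finite number of handles, or with handles accumulating on any nonempty closed set of ends. We are not aware of an earlier algebraic foliation that was shown to have uncountably many topological types of leaves.

The affine version of the theorem is the following.

\begin{thm}\label{t: affine}
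There is a polynomial vector field $\xi$ on $\C^{24}$, whose first component is $1$, such that every connected open orientable surface is diffeomorphic to a leaf of $\xi$ without holonomy.
\end{thm}

In classical terms, the Riemann surfaces of the solutions of one polynomial system of differential equations take all possible topological types. The system is written down in Section~\ref{s: vector field}. The manifold in Theorem~\ref{t: projective} is the product of a rational manifold and an abelian variety, and has dimension $49$. We have not tried to minimize these dimensions. Our results do not cover foliations of $\PP^2$, and they do not prescribe the complex structure of the leaf (Remark~\ref{r: limits}).

The construction has three stages. The first one (Theorem~\ref{t: domains}) takes place in the universal abelian covering $X$ of $\C\setminus\{0,1\}$. This curve retracts onto a graph formed by two infinite families of lines, with an arc joining each line of one family to each line of the other. Any open orientable surface can be described by selecting some of these arcs, and the selection amounts to two sequences of integers. We store these sequences in two real parameters $t_1,t_2$, and recover them with the entire functions $z\sin(t_\nu g(z))$, where $g$ grows in steps of rapidly increasing height. Real versions of this device were used by Boshernitzan \cite{Bosh} and by Bournez and Pouly \cite{BP} to build universal differential equations. Here it produces three holomorphic functions $\phi_\mu$ on $X$ such that the inequalities $\Re\phi_\mu<0$ keep the selected arcs and cut the others. The maximum principle then identifies the resulting domain, with no need to control its boundary.

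In the second stage (Theorem~\ref{t: vector field}), we compose the functions $\phi_\mu$ with Eisenstein series. These series satisfy Ramanujan's differential equations and have a natural boundary, so the domain becomes a whole leaf of a polynomial vector field. In the last stage (Theorem~\ref{t: compactification}), the leaves are made to spiral in an abelian variety as they go to infinity, which removes all singularities. This follows the pattern of the turbulent foliations of Ghys \cite{Ghys96}; see \cite{LP,BD} for versions in higher codimension.

\section{Preliminaries}\label{s: prelim}

\subsection{Open surfaces}

Surfaces are connected and second countable. They have no boundary unless they are called bordered, and \emph{open} means non-compact. Recall that homeomorphic surfaces are diffeomorphic. All homology groups have coefficients in $\Z/2$.

The genus of an orientable surface, bordered or not, is half the rank of the intersection form on $H_1$, and may be infinite. The space of ends of $Y$ is denoted by $\EE(Y)$; it is compact, metrizable and totally disconnected. An end is \emph{planar} if it has a neighborhood of genus zero. A bordered surface with compact boundary has finite genus just when all of its ends are planar.

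\begin{thm}[Ker\'ekj\'art\'o, Richards \cite{Richards}]\label{t: classification}
Two open orientable surfaces are homeomorphic if they have the same genus and there is a homeomorphism between their spaces of ends that matches the planar ends.
\end{thm}

Every open surface has an exhaustion by compact connected bordered subsurfaces $R_n$, with $R_n\subset\operatorname{int}R_{n+1}$, such that each component of the complement of $\operatorname{int}R_n$ is non-compact and has exactly one boundary curve \cite[Chapter~I]{AS}. Such an exhaustion is called \emph{canonical}.

\begin{lem}\label{l: homology}
Let $Y$ be an open orientable surface, and let $D\subset Y$ be a connected open subset. If $H_1(D)\to H_1(Y)$ is an isomorphism, then $D$ is homeomorphic to $Y$.
\end{lem}

\begin{proof}
The isomorphism preserves the intersection forms, so $D$ and $Y$ have the same genus. Take a canonical exhaustion $(R_n)$ of $D$. For fixed $n$, let $\gamma_1,\dots,\gamma_m$ be the boundary curves of $R_n$, and let $D_i$ be the component of $D\setminus\operatorname{int}R_n$ bounded by $\gamma_i$. Each $\gamma_i$ has zero intersection with $H_1(D)$, hence with $H_1(Y)$, and therefore it separates $Y$. So $Y\setminus\operatorname{int}R_n$ has components $Y_1,\dots,Y_m$, with $\partial Y_i=\gamma_i$ and $D_i\subset Y_i$.

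Compare the Mayer--Vietoris sequences of $D=R_n\cup\bigsqcup_iD_i$ and $Y=R_n\cup\bigsqcup_iY_i$. Since $H_2(D)=H_2(Y)=0$, the five lemma shows that every map $H_1(D_i)\to H_1(Y_i)$ is an isomorphism. Hence $D_i$ and $Y_i$ have the same genus. Moreover $Y_i$ is non-compact, because $\gamma_i$ is not null-homologous in $D_i$.

Let $\mathcal A_n$ and $\mathcal B_n$ be the finite Boolean algebras of subsets of $\EE(D)$ and $\EE(Y)$ whose atoms are the sets $\EE(D_i)$ and $\EE(Y_i)$, respectively. They increase with $n$, and the isomorphisms $\mathcal A_n\to\mathcal B_n$ given by $\EE(D_i)\mapsto\EE(Y_i)$ extend each other. Every clopen subset of $\EE(D)$ belongs to some $\mathcal A_n$.

Let us check the same property for a clopen subset $U\subset\EE(Y)$. Write $U=\EE(W)$, where $W\subset Y$ is a closed, possibly disconnected, bordered subsurface with compact boundary. The class $[\partial W]$ is in the radical of the intersection form of $Y$. So, for some $n$, it comes from the radical of $H_1(R_n)$, which is spanned by the curves $\gamma_i$. Thus $\partial W+\sum_{i\in I}\gamma_i=\partial c$ for some set of indices $I$ and some finite $2$-chain $c$ in $Y$. Then $W+\sum_{i\in I}Y_i+c$ is a locally finite $2$-cycle, so it represents either zero or the fundamental class. It follows that $U$ is $\bigcup_{i\in I}\EE(Y_i)$ or its complement, and $U\in\mathcal B_n$.

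By Stone duality, there is a homeomorphism $\EE(D)\to\EE(Y)$ that takes every $\EE(D_i)$ to $\EE(Y_i)$. It matches the planar ends because $D_i$ and $Y_i$ have the same genus. Now apply Theorem~\ref{t: classification}.
\end{proof}

\subsection{Ribbon graphs}

A \emph{ribbon graph} is a connected locally finite graph $K$ with a cyclic order of the edges at every vertex. Its \emph{thickening} $N(K)$ is the orientable surface obtained by taking a disc for each vertex, attaching a band for each edge according to the cyclic orders, and removing the boundary. The homeomorphism type of $N(K)$ does not change if we subdivide edges, collapse disjoint finite subtrees, or reverse all cyclic orders at once.

A connected locally finite graph $K$ that is properly and piecewise smoothly embedded in an oriented surface inherits a ribbon structure. It is a deformation retract of an open neighborhood homeomorphic to $N(K)$. So Lemma~\ref{l: homology} gives the following.

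\begin{cor}\label{c: spine}
Let $K$ be embedded in this way in an open oriented surface $Y$. If $H_1(K)\to H_1(Y)$ is an isomorphism, then $Y$ is homeomorphic to $N(K)$.
\end{cor}

Every triangulated open surface deformation retracts onto a subcomplex of dimension at most one \cite{Whitehead}. Hence every open orientable surface is homeomorphic to $N(K)$ for some ribbon graph $K$ without loops. We can assume that $K$ has at least one edge.

\subsection{Holomorphic foliations}

A \emph{nonsingular holomorphic foliation by curves} on a complex manifold is given by a holomorphic line subbundle of the tangent bundle, for instance by a holomorphic vector field without zeros. Its \emph{leaves} are the maximal connected integral curves, with their own topology of Riemann surfaces. A leaf is \emph{without holonomy} if the holonomy germ of every loop in it is the identity.

\subsection{Eisenstein series}

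For $\Re\tau<0$, let $q=e^\tau$ and $\sigma_l(n)=\sum_{d\mid n}d^l$, and consider the holomorphic functions of $\tau$
\[
E_2=1-24\sum_{n\ge1}\sigma_1(n)q^n,\quad
E_4=1+240\sum_{n\ge1}\sigma_3(n)q^n,\quad
E_6=1-504\sum_{n\ge1}\sigma_5(n)q^n.
\]
The triple $E=(E_2,E_4,E_6)$ satisfies Ramanujan's system \cite{Ramanujan}
\begin{equation}\label{Ramanujan}
\frac{dE}{d\tau}=\rho(E),\qquad
\rho(a,b,c)=\Big(\frac{a^2-b}{12},\frac{ab-c}{3},\frac{ac-b^2}{2}\Big).
\end{equation}

\begin{lem}\label{l: unbounded}
The function $E_4$ is unbounded on every half-disc $\{\,|\tau-\tau_0|<\epsilon,\ \Re\tau<0\,\}$ with $\Re\tau_0=0$.
\end{lem}

\begin{proof}
As a function of $u=\tau/2\pi i$, the series $E_4$ is a modular form of weight four. Its value at $(au+b)/(cu+d)$ is $(cu+d)^4$ times its value at $u$, for every matrix in $\mathrm{SL}_2(\Z)$ with these entries. Letting $u\to i\infty$, where $E_4\to1$, we see that it is unbounded near every rational point $a/c$.
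\end{proof}

\subsection{The curve $X$}\label{ss: X}

Let
\[
X=\{\,(z,v)\in\C^2\mid e^v=2(1-w)\,\},\qquad\text{where } w=\tfrac18e^{iz}.
\]
The map $w:X\to\C\setminus\{0,1\}$ is the universal abelian covering. So $X$ is a connected open Riemann surface, and $z$ is a local coordinate at all of its points. The space $\C\setminus\{0,1\}$ deformation retracts onto
\[
\Delta=\{\,|w|=\tfrac18\,\}\cup[\tfrac18,\tfrac78]\cup\{\,|w-1|=\tfrac18\,\},
\]
and therefore $X$ deformation retracts onto the graph $\Theta=w^{-1}(\Delta)$. The following description of $\Theta$ is an infinite version of Pham's description of Fermat curves as joins \cite{Pham}.

The sheets of $X$ over the strip $0<\Re w<1$ are indexed by $(j,k)\in\Z^2$ and given by
\begin{equation}\label{sheets}
z=2\pi k-i\Log(8w),\qquad v=2\pi ij+\Log(2(1-w)),
\end{equation}
where $\Log$ is the principal branch. Let $C_{jk}$ and $L_{jk}$ be the parts of this sheet over $[\frac18,\frac78]$ and over $\{\Re w=\frac12\}$, respectively. Let $A_j$ be the component of $\{|w|=\frac18\}$ in $X$ where the second formula of \eqref{sheets} holds; it is identified with $\R$ by $z$. Let $B_k$ be the component of $\{|w-1|=\frac18\}$ where the first formula holds; it is identified with $\R$ by $\Im v$. Then $\Theta$ is the union of the lines $A_j$ and $B_k$ and the arcs $C_{jk}$. Finally, let
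\[
Q_k=\{\,z\in\C\mid|\Re z-2\pi k|\le\pi/2,\ |\Im z|\le3\,\}.
\]
The following properties can be read from \eqref{sheets}:
\begin{enumerate}[(a)]
\item\label{i: arcs} The arc $C_{jk}$ joins the point $z=2\pi k$ of $A_j$ to the point $\Im v=2\pi j$ of $B_k$. If the lines $A_j$ are oriented by $z$, then all of these arcs leave them on the same side.
\item\label{i: dual} The properly embedded line $L_{jk}$ meets $\Theta$ only once, transversely, at an interior point of $C_{jk}$. So the coefficient of $C_{jk}$ in a class of $H_1(X)=H_1(\Theta)$ is the intersection number of that class with $L_{jk}$.
\item\label{i: boxes} The function $z$ maps $B_k$, $C_{jk}$ and $L_{jk}\cap\{|\Im w|\le\frac12\}$ into $Q_k$. Moreover $|\Re z-2\pi k|<\pi/2$ on the whole of $L_{jk}$.
\end{enumerate}

\section{Realization of surfaces as domains in the curve $X$}\label{s: domains}

Consider the entire function
\[
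g(z)=\int_0^z\exp\big(\zeta^2-\zeta^4(1+\cos\zeta)\big)\,d\zeta,
\]
which is real and increasing on $\R$. Given positive integers $k_0$ and $M$, and $t=(t_1,t_2)\in\C^2$, define the following holomorphic functions on $X$, for $\nu=1,2$:
\[
\beta=4w(1-w),\qquad P_\nu=z\sin(t_\nu g(z)),\qquad G_\nu=\exp\big((v-iP_\nu)^2\big),
\]
\begin{equation}\label{phi}
\phi_1=\beta-2,\qquad\phi_2=(2k_0-1)\pi-z,\qquad\phi_3=\beta^M(1-G_1)(1-G_2)-\tfrac12.
\end{equation}
Let
\[
\Omega_t=\{\,x\in X\mid\Re\phi_\mu(x)<0\text{ for }\mu=1,2,3\,\}.
\]

\begin{thm}\label{t: domains}
The integers $k_0$ and $M$ can be chosen so that every open orientable surface is homeomorphic to a connected component of $\Omega_t$ for some $t\in[0,1]^2$.
\end{thm}

The integer $k_0$ is provided by the next result, which shows how a sequence is stored in a parameter.

\begin{prop}\label{p: coding}
There is a positive integer $k_0$ with the following property. For every sequence of integers $j(k)$, $k\ge k_0$, with $0\le j(k)\le k/1000$, there is some $s\in[0,1]$ such that
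\[
|z\sin(sg(z))-2\pi j(k)|\le\tfrac1{100}\qquad\text{for all } k\ge k_0\text{ and } z\in Q_k.
\]
\end{prop}

\begin{proof}
Let $g_k=g(2\pi k)$. Note that $|z-2\pi k|\le4$ on $Q_k$.

\begin{claim}\label{cl: steps}
For $k$ large enough, we have $|g(z)-g_k|\le4e^{-k^4}$ on $Q_k$, and moreover $g_k\ge10$ and $g_{k+1}\ge5k^2g_k$.
\end{claim}

For $z=x+iy\in Q_k$, the number $1+\cos z$ is bounded independently of $k$, and its real part is $1+\cos x\cosh y\ge1$. Since $z^4=(2\pi k)^4(1+O(1/k))$, the real part of $z^2-z^4(1+\cos z)$ is at most $-k^4$ for large $k$. Integrating along a segment in $Q_k$ gives the first inequality.

On the real axis we have $1+\cos x\ge0$, so $g_k\le2\pi k\,e^{4\pi^2k^2}$. On the other hand, if $0\le x-(2k+1)\pi\le k^{-2}$, then $1+\cos x\le k^{-4}/2$, and therefore $x^4(1+\cos x)$ is bounded independently of $k$. Integrating over this interval, we get
\[
g_{k+1}\ge c\,k^{-2}e^{(2k+1)^2\pi^2}
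\]
for an absolute constant $c>0$. So $g_k\to\infty$ and $g_{k+1}/g_k\ge c\,e^{4\pi^2k}/(2\pi k^3)$, which proves Claim~\ref{cl: steps}.

Choose $k_0$ so that all $k\ge k_0$ satisfy Claim~\ref{cl: steps} and the inequalities
\begin{equation}\label{k_0}
4e^{-k^4}\le k^{-2},\qquad 4(2\pi k+4)k^{-2}\le\tfrac1{200}.
\end{equation}
Given the sequence $j(k)$, let $\theta_k=\arcsin(j(k)/k)$ and
\[
T_k=\{\,s\in\R\mid\operatorname{dist}(sg_k,\theta_k+2\pi\Z)\le k^{-2}\,\}.
\]
The components of $T_k$ are closed intervals of length $2/(k^2g_k)$, repeated with period $2\pi/g_k$. So every closed interval of length at least $10/g_k$ contains one of them. By Claim~\ref{cl: steps}, the interval $[0,1]$ contains a component of $T_{k_0}$, and every component of $T_k$ contains a component of $T_{k+1}$. Hence some $s\in[0,1]$ belongs to $T_k$ for all $k\ge k_0$.

For $z\in Q_k$, Claim~\ref{cl: steps} and \eqref{k_0} show that $sg(z)$ is within distance $2k^{-2}$ of $\theta_k+2\pi\Z$. Since $|\cos\zeta|\le2$ for $|\Im\zeta|\le1$, it follows that $|\sin(sg(z))-j(k)/k|\le4k^{-2}$. Therefore
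\[
|z\sin(sg(z))-2\pi j(k)|\le|z-2\pi k|\,\frac{j(k)}k+4|z|k^{-2}\le\frac4{1000}+\frac1{200}<\frac1{100}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: domains}]
Take $k_0$ from Proposition~\ref{p: coding}. On $\Delta$ we have $|\beta|\le1$, with equality only at $w=\frac12$. The set
\[
\Delta_0=\{\,w\in[\tfrac18,\tfrac78]\mid|\log(2(1-w))|\le\tfrac1{100}\,\}
\]
is a neighborhood of $\frac12$ in $\Delta$. So we can fix $M$ such that
\begin{equation}\label{M}
56^2\,|\beta|^M<\tfrac12\quad\text{on }\Delta\setminus\Delta_0.
\end{equation}

Let $\Sigma$ be an open orientable surface, homeomorphic to $N(K)$ for a ribbon graph $K$ with no loops and at least one edge. Label the vertices $p$ and the edges $e$ of $K$ by pairwise distinct positive integers $j(p)$ and $j(e)$. A \emph{flag} is a pair $(p,e)$, where $p$ is an end point of $e$. Label the flags by pairwise distinct integers $k(p,e)\ge k_0$ so that
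\begin{itemize}
\item $k(p,e)\ge1000\max\{j(p),j(e)\}$; and
\item listing the flags at any vertex by increasing label gives the cyclic order at that vertex.
\end{itemize}
This can be done one vertex at a time because $K$ is countable and locally finite. For $k\ge k_0$, let
\[
(j_1(k),j_2(k))=
\begin{cases}
(j(p),j(e))&\text{if $k=k(p,e)$ for some flag $(p,e)$,}\\
(0,0)&\text{otherwise.}
\end{cases}
\]
By Proposition~\ref{p: coding}, there is some $t\in[0,1]^2$ such that
\begin{equation}\label{P}
|P_\nu-2\pi j_\nu(k)|\le\tfrac1{100}\quad\text{wherever } z\in Q_k\qquad(k\ge k_0,\ \nu=1,2).
\end{equation}
A pair $(j,k)$ will be called \emph{selected} if $k\ge k_0$ and $j\in\{j_1(k),j_2(k)\}$.

\begin{claim}\label{cl: kept}
The set $\Omega_t$ contains the rays $A_j\cap\{z\ge2\pi k_0\}$, the lines $B_k$ with $k\ge k_0$, and the arcs $C_{jk}$ with $(j,k)$ selected.
\end{claim}

On all of these sets, $|\beta|\le1$ and $\Re z\ge2\pi k_0-\pi/2$, so $\Re\phi_1<0$ and $\Re\phi_2<0$. Moreover $|\Re v|=|\log|2(1-w)||\le\log4$. The function $P_\nu$ is real on $A_j$, because $z$ and $t_\nu$ are real. On the other sets, $|\Im P_\nu|\le\frac1{100}$ by \eqref{P} and property~\ref{i: boxes} of Section~\ref{ss: X}. Thus $|\Re(v-iP_\nu)|<2$ in every case, and
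\[
|1-G_\nu|\le1+e^4<56.
\]
By \eqref{M}, we get $\Re\phi_3<0$ at the points where $w\notin\Delta_0$. The remaining points lie on arcs $C_{jk}$ with $j=j_\nu(k)$ for some $\nu$. At those points, \eqref{sheets} and \eqref{P} give
\[
|v-iP_\nu|\le|\log(2(1-w))|+|P_\nu-2\pi j|\le\tfrac1{50}.
\]
Hence $|1-G_\nu|\le2/50^2$ and $|\phi_3+\frac12|\le112/50^2<\frac12$. This proves Claim~\ref{cl: kept}.

\begin{claim}\label{cl: cut}
If $(j,k)$ is not selected, then $L_{jk}\cap\Omega_t=\emptyset$.
\end{claim}

If $k<k_0$, then $\Re\phi_2>0$ on $L_{jk}$ by~\ref{i: boxes}. Suppose that $k\ge k_0$, and take a point of $L_{jk}$ with $w=\frac12+iy$. There $\beta=1+4y^2$, so $\Re\phi_1\ge0$ if $|y|\ge\frac12$. If $|y|<\frac12$, then $z\in Q_k$ and
\[
v-iP_\nu=\Log(1-2iy)+2\pi i(j-j_\nu(k))-i(P_\nu-2\pi j_\nu(k)).
\]
Since $j\ne j_\nu(k)$, the real and imaginary parts of this number satisfy
\[
|\Re(v-iP_\nu)|\le\tfrac12\log2+\tfrac1{100}<1,\qquad
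|\Im(v-iP_\nu)|\ge2\pi-\tfrac\pi4-\tfrac1{100}>5.
\]
Therefore $|G_\nu|<e^{-24}$ for $\nu=1,2$. As $\beta^M$ is real and at least $1$, we obtain $\Re\phi_3>0$, proving Claim~\ref{cl: cut}.

Now define a subgraph $K'\subset\Theta$. For each flag $(p,e)$, with $k=k(p,e)$, take the arcs $C_{j(p),k}$ and $C_{j(e),k}$ and the segment of $B_k$ between them. For each label $j$ of a vertex or an edge, add the smallest segment of $A_j$, possibly a point, that contains the end points in $A_j$ of the arcs already taken.

Collapsing each of these last segments to a point turns $K'$ into a subdivision of $K$. By~\ref{i: arcs}, the resulting cyclic order at the vertex $p$ is given by increasing values of $k(p,e)$, up to a reversal that is the same for all $p$. So $K'$ is connected and
\begin{equation}\label{thickenings}
N(K')\cong N(K)\cong\Sigma.
\end{equation}
By Claim~\ref{cl: kept}, $K'$ is contained in a connected component $D$ of $\Omega_t$.

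\begin{claim}\label{cl: H_1}
The map $H_1(K')\to H_1(D)$ is an isomorphism.
\end{claim}

The map $H_1(K')\to H_1(X)$ is injective because $K'$ is a subgraph of $\Theta$. So it is enough to show that $H_1(D)\to H_1(X)$ is injective and that its image lies in $H_1(K')$.

Represent a class of $H_1(D)$ by a disjoint union $\gamma$ of simple closed curves in $D$. If $\gamma$ is null-homologous in $X$, then it is the boundary of a compact, possibly disconnected, bordered subsurface $W\subset X$. Every component of $W$ has nonempty boundary, and the harmonic functions $\Re\phi_\mu$ are negative on $\gamma$. By the maximum principle, $W\subset\Omega_t$. Since every component of $W$ meets $D$, we get $W\subset D$, and $\gamma$ is null-homologous in $D$. This proves injectivity.

In general, $\gamma$ is homologous in $X$ to a unique cycle $c$ of the graph $\Theta$. By~\ref{i: dual} and Claim~\ref{cl: cut}, $c$ can contain $C_{jk}$ only if $(j,k)$ is selected. A cycle contains an even number of arcs ending on any given line $B_k$. If $k$ is not the label of a flag, at most one such arc is selected, so $c$ contains none of them. Thus all arcs $C_{jk}$ of $c$ belong to $K'$. The part of $c$ in any line $A_j$ or $B_k$ lies between the end points of those arcs, so $c\subset K'$. This proves Claim~\ref{cl: H_1}.

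Finally, $D\cong N(K')\cong\Sigma$ by Claim~\ref{cl: H_1}, Corollary~\ref{c: spine} and \eqref{thickenings}.
\end{proof}

\section{Replacing domains with leaves of a polynomial vector field}\label{s: vector field}

From now on, $k_0$ and $M$ are fixed as in Theorem~\ref{t: domains}.

\begin{thm}\label{t: vector field}
There is a polynomial vector field $\xi$ on $\C^{24}$, whose first component is $1$, such that every connected component of every set $\Omega_t$, $t\in\C^2$, is biholomorphic to a leaf of $\xi$ without holonomy.
\end{thm}

\begin{proof}
The coordinates of $\C^{24}$ will be denoted by
\[
z,\ w,\ w_1,\ w_2,\ v,\ h,\ g;\qquad t_\nu,\ s_\nu,\ c_\nu,\ G_\nu\quad(\nu=1,2);\qquad y_\mu\in\C^3\quad(\mu=1,2,3).
\]
The expressions $\phi_\mu$ of \eqref{phi} are polynomials in these coordinates. So is
\[
H=z^2-z^4\big(1+4w+\tfrac1{16}w_1\big).
\]
Writing $f'$ for $\xi f$, define $\xi$ by
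\begin{equation}\label{system}
\begin{gathered}
z'=1,\qquad w'=iw,\qquad w_1'=-iw_1,\qquad w_2'=iww_2^2,\qquad v'=-iww_2,\\
h'=H'h,\qquad g'=h,\qquad t_\nu'=0,\qquad s_\nu'=t_\nu hc_\nu,\qquad c_\nu'=-t_\nu hs_\nu,\\
G_\nu'=\big((v-izs_\nu)^2\big)'\,G_\nu,\qquad y_\mu'=\phi_\mu'\,\rho(y_\mu).
\end{gathered}
\end{equation}
Here $\rho$ is given by \eqref{Ramanujan}. Each prime on a right-hand side is expanded by the Leibniz rule, which only involves earlier equations. Thus $\xi$ is a polynomial vector field without zeros, and $z$ is a local coordinate on all of its leaves.

Fix $t\in\C^2$ and a component $D$ of $\Omega_t$. On $X$, take the functions $z$, $w$, $v$, $g$, $G_\nu$ of the previous sections and the constants $t_\nu$, together with
\[
w_1=\frac1w,\qquad w_2=\frac1{1-w},\qquad h=\frac{dg}{dz},\qquad s_\nu=\sin(t_\nu g),\qquad c_\nu=\cos(t_\nu g).
\]
Since $\cos z=4w+\frac1{16}w_1$, we have $h=e^H$, and these fifteen functions satisfy the corresponding equations of \eqref{system}. On $D$, we can also put $y_\mu=E\circ\phi_\mu$, and the remaining equations hold by \eqref{Ramanujan}. This defines a holomorphic map $\iota:D\to\C^{24}$ with $d\iota/dz=\xi\circ\iota$. It is injective because $z$ and $v$ are among its components. Hence $\iota$ is a biholomorphism of $D$ onto an open subset of a leaf $L$.

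\begin{claim}\label{cl: whole leaf}
We have $\iota(D)=L$.
\end{claim}

The equation of $X$ holds on $\iota(D)$, and therefore on all of $L$ by the identity theorem. So $\varpi=(z,v):L\to X$ is a local biholomorphism with $\varpi\circ\iota=\operatorname{id}_D$. For the same reason, the polynomial $\phi_\mu$ restricts on $L$ to the composite of $\varpi$ with the function $\phi_\mu$ of $X$.

Suppose that $\iota(D)\ne L$, and take a boundary point $p$ of $\iota(D)$ in $L$. Then $\varpi(p)\in\overline D$. If $\varpi(p)\in D$, take a disc $U$ around $p$ that is mapped biholomorphically into $D$ by $\varpi$. The sections $\iota$ and $(\varpi|_U)^{-1}$ of $\varpi$ agree on a nonempty open subset of $\varpi(U)$, and hence on all of $\varpi(U)$. This gives $p\in\iota(D)$, which is impossible because $\iota(D)$ is open. So $\varpi(p)\in\overline D\setminus D$, and therefore $\Re\phi_\mu(p)=0$ for some $\mu$.

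The function $\phi_\mu$ is not constant on $L$, since its real part is negative on $\iota(D)$. So there is a relatively compact coordinate disc $U=\{|\zeta|<\epsilon\}$ around $p$ in $L$ where $\phi_\mu=\phi_\mu(p)+\zeta^m$ for some $m\ge1$. The set $U\cap\{\Re\phi_\mu<0\}$ is a union of $m$ open sectors, and one of them, $S$, meets $\iota(D)$. The second component of $y_\mu$ equals $E_4\circ\phi_\mu$ on $S\cap\iota(D)$, and hence on $S$. But $y_\mu$ is bounded on $U$, while $\phi_\mu(S)$ is a half-disc as in Lemma~\ref{l: unbounded}. This contradiction proves Claim~\ref{cl: whole leaf}.

\begin{claim}\label{cl: holonomy}
The leaf $L$ has no holonomy.
\end{claim}

Let $\gamma$ be a loop in $L$. Take an initial condition close to $\gamma(0)$ with the same coordinate $z$, and continue the corresponding solution of \eqref{system} along the closed path $z\circ\gamma$. It stays uniformly close to $\gamma$, and we have to show that every coordinate returns to its initial value.

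The functions $w$ and $w_1$ are constant multiples of $e^{iz}$ and $e^{-iz}$, and $t_\nu$ is constant. Then $h$, $g$, $s_\nu$ and $c_\nu$ are successively seen to solve linear equations with entire coefficients, so they are entire functions of $z$. The function $w_2$ does not vanish along the path, and $1/w_2+w$ is constant, so $w_2$ returns to its initial value. Its winding number around $0$ is the same as along $\gamma$. Since $v+\log w_2$ is constant, the increment of $v$ is also the same as along $\gamma$, namely zero. Next, $G_\nu$ is a constant multiple of $\exp((v-izs_\nu)^2)$, so it returns too.

Thus $\phi_\mu$ describes a loop close to $\phi_\mu\circ\gamma$. Choose an open disc that contains $\phi_\mu\circ\gamma$ and whose closure lies in $\{\Re\tau<0\}$. Any solution of \eqref{Ramanujan} with initial data close enough to those of $E$ is holomorphic on this disc. By uniqueness, $y_\mu$ is the composite of such a solution with $\phi_\mu$, so it also returns to its initial value. This proves Claim~\ref{cl: holonomy}, and the theorem.
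\end{proof}

Theorems~\ref{t: domains} and~\ref{t: vector field} together give Theorem~\ref{t: affine}.

\section{Attaching abelian varieties to polynomial vector fields}\label{s: compactification}

An extension of $\xi$ to $\PP^{24}$ has singularities at infinity. The model for avoiding them is the vector field $\partial_x$ on $\C$. Let $T=\C/\Lambda$ be an elliptic curve with linear coordinate $a$. The leaves of $\partial_x+\partial_a$ on $\C\times T$ are graphs, so they are copies of $\C$. In the coordinate $u=1/x$, this field is $-u^2\partial_u+\partial_a$, which has no zeros on $\{\infty\}\times T$. In general, we use the graph of a polynomial map whose derivative along $\xi$ dominates $\xi$ at infinity.

\begin{thm}\label{t: compactification}
Let $\xi$ be a polynomial vector field without zeros on $\C^N$, and let $T$ be an elliptic curve. There are a smooth projective compactification $Z$ of $\C^N$ and a nonsingular holomorphic foliation by curves $\FF$ on $Z\times T^{N+1}$ with the following property. The open set $\C^N\times T^{N+1}$ is a union of leaves, and the restriction of $\FF$ to it is biholomorphically conjugate to the foliation defined by $(\xi,0)$.
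\end{thm}

\begin{proof}
Let $x_1,\dots,x_N$ be the coordinates of $\C^N$, and let $H_\infty\subset\PP^N$ be the hyperplane at infinity. For $d\ge1$, let $\JJ_d$ be the sheaf of $\OO_{\PP^N}$-modules generated by the rational functions $\xi\psi$, where $\psi$ runs over the polynomials of degree at most $d$. Since the functions $\xi x_l$ have no common zero, $\JJ_d=\OO$ on $\C^N$.

\begin{claim}\label{cl: ideals}
We have $\JJ_d=\JJ_1\cdot\OO((d-1)H_\infty)$.
\end{claim}

By symmetry, it is enough to work in the chart with coordinates $u_1=1/x_1$ and $u_l=x_l/x_1$ ($l\ge2$), where $H_\infty=\{u_1=0\}$. The polynomials of degree at most $d$ in $x$ are the functions $\psi=u_1^{-d}m$, where $m$ is a polynomial of degree at most $d$ in $u$. We have
\[
\xi\psi=u_1^{-d}\Big(\xi m-d\,m\,\frac{\xi u_1}{u_1}\Big).
\]
Let $\mathcal I$ be the module generated by $\xi u_1/u_1$ and $\xi u_2,\dots,\xi u_N$, which does not depend on $d$. The expression in parentheses belongs to $\mathcal I$. Taking $m=1,u_2,\dots,u_N$, we obtain a set of generators of $\mathcal I$. So $\JJ_d=u_1^{-d}\mathcal I$, proving Claim~\ref{cl: ideals}.

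We use Hironaka's principalization theorem \cite{Hironaka}: a nonzero ideal sheaf on a smooth projective variety becomes invertible after finitely many blow-ups with smooth centers lying over its zero set. Apply it to $\JJ_1\cdot\OO(-nH_\infty)$, which is an ideal sheaf for large $n$. We get a projective manifold $Z$ and a birational morphism $Z\to\PP^N$, which is an isomorphism over $\C^N$, such that $\JJ_1\OO_Z=\OO_Z(F_1)$ for some divisor $F_1$ supported in $Z\setminus\C^N$. The pull-back $H_Z$ of $H_\infty$ is an effective divisor whose support is all of $Z\setminus\C^N$. By Claim~\ref{cl: ideals},
\[
\JJ_d\OO_Z=\OO_Z(F_d),\qquad F_d=F_1+(d-1)H_Z.
\]

Regard $\xi$ as a rational vector field on $Z$. Fix $d$ so large that the multiplicity of $F_d$ along every component of $Z\setminus\C^N$ exceeds the order of the pole of $\xi$ along that component. If $f$ is a local equation of $F_d$, then $f\xi$ is holomorphic and vanishes on $Z\setminus\C^N$.

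The functions $\xi\psi$, with $\deg\psi\le d$, form a linear space of sections that generates the line bundle $\OO_Z(F_d)$. Since $\dim Z=N$, a general choice of $N+1$ of these sections has no common zero. So there is a polynomial map $\Psi=(\psi_0,\dots,\psi_N)$ such that the functions $f\,\xi\psi_l$ are holomorphic and have no common zero, for every local equation $f$ of $F_d$. Let $a_0,\dots,a_N$ be the linear coordinates of $T^{N+1}$. The local vector fields
\[
f\xi+\sum_{l=0}^Nf\,(\xi\psi_l)\,\frac{\partial}{\partial a_l}
\]
on $Z\times T^{N+1}$ are holomorphic and have no zeros. On overlaps, they differ by invertible factors. Hence they define a nonsingular holomorphic foliation by curves $\FF$.

Over $Z\setminus\C^N$, these fields are tangent to the factor $T^{N+1}$. So $(Z\setminus\C^N)\times T^{N+1}$ and its complement are unions of leaves. Over $\C^N$ we can take $f=1$, and the biholomorphism $(x,a)\mapsto(x,a+\Psi(x))$ of $\C^N\times T^{N+1}$ takes $(\xi,0)$ to the field that defines $\FF$.
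\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: projective}]
Apply Theorem~\ref{t: compactification} to the vector field of Theorem~\ref{t: affine}. The manifold $Z\times T^{25}$ is projective. Every leaf of $\xi$ is biholomorphic to a leaf of $\FF$, and the holonomy of the latter is trivial if that of the former is.
\end{proof}

\begin{rem}\label{r: limits}
The leaves that we have used carry the nonconstant bounded holomorphic function $e^{\phi_2}$. So this method does not give, for instance, the complement of an infinite closed discrete subset of $\C$ with its standard complex structure. We do not know whether every open Riemann surface is biholomorphic to a leaf of some polynomial vector field. Nor do we know the least dimension in which Theorem~\ref{t: affine} holds.
\end{rem}

\end{document}
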